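# When the Ricci Flow on the Plane Approaches a Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary conformal metric of infinite area on $\mathbb R^2$, we give necessary and sufficient conditions for its Ricci flow to approach the cigar soliton at time infinity, with or without rescaling. We do the same for its curvature to stay bounded, and for its curvature to tend to zero. The conditions involve only the initial areas of Euclidean discs. For nonnegative curvature they determine the limit in every case, including the case of zero aperture and infinite circumference left unclassified by L.-F. Wu. They also describe the domain of attraction of the Barenblatt solutions of the porous medium equation with $m=0$.

---

Identify $\mathbb R^2$ with $\mathbb C$ and consider metrics $g=v|dz|^2$. The scalar curvature is $R=2K=-v^{-1}\overline\Delta\log v$, where $\overline\Delta$ is the Euclidean Laplacian. The Ricci flow
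$$\partial_tg=-Rg\tag{$*0$}$$
therefore reads
$$\partial_tv=\overline\Delta\log v.\tag{$*1$}$$
This is the limit as $m\to0$ of the porous medium equation [PME $(m=0)$], an observation of Angenent recorded in [W1]. Every smooth $g(0)$ starts a unique flow that is complete for $t>0$, and this flow exists for all time exactly when the area is infinite [GT, T]. We always mean this flow.

Two invariants of a complete metric appear in [W1]:

(a) the *circumference at infinity* $C_\infty$, the supremum over compact sets of the infimal perimeter of a bounded domain containing the set;

(b) the *aperture* $A$, the limit as $r\to\infty$ of the length of a geodesic circle of radius $r$ divided by $2\pi r$.

The steady gradient solitons on $\mathbb C$ are
$$\Sigma_\kappa=\frac{|dz|^2}{1+\kappa|z|^2/4},\qquad 0\le\kappa<\infty.\tag{$*2$}$$
The metric $\Sigma_0$ is flat. For $\kappa>0$ it is the *cigar*, or Barenblatt solution, with $R(0)=\kappa$ and $C_\infty=4\pi/\sqrt\kappa$. The following question is attributed to Hamilton in [W1].

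**Question.** Which Ricci flows are asymptotic to a nontrivial soliton?

The flow has *weak modified convergence* if there are diffeomorphisms $\phi_t$ such that, along a subsequence of any sequence of times tending to infinity, $\phi_t^*g(t)$ converges to a metric. Wu's theorem [W1, W2] asserts this when $g(0)$ is complete and $R$ and $|\nabla\log v|_g$ are bounded. If also $R>0$, the limits are cigars of circumference at most $C_\infty$ when $C_\infty<\infty$, and are flat when $A>0$. The case $C_\infty=\infty$, $A=0$ is left open.

Later work gave further sufficient conditions. Hsu [Hs] proved convergence for a class of integrable perturbations of a cigar. Ma and Witt [MW] obtained subsequential cigar limits for certain metrics uniformly equivalent to a cigar; they also point out a gap in the compactness argument of [W2] and repair it in their setting. Flat limits were obtained by Isenberg and Javaheri [IJ], for bounded $R$ and $\log v$, and by Ma [M]. For bounded positive curvature, pointwise decay of $R$ when $C_\infty=\infty$ is contained in an argument of Chu [Chu, §3] based on work of Ni and Tam. For finite area, cigars form at the extinction time [DP, DS2].

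Convergence of metrics will mean smooth convergence on compact sets. The flow *approaches* $\Sigma_\kappa$ if $\phi_t^*g(t)\to\Sigma_\kappa$ for a continuous family of diffeomorphisms $\phi_t$. It approaches the cigar *up to scale* if $k(t)\phi_t^*g(t)\to\Sigma_1$ for such a family and some $k(t)>0$. The *normalization* of $g$ at $p$ is
$$\hat g_p=\frac{v\big(p+z/\sqrt{v(p)}\big)}{v(p)}\,|dz|^2 ,$$
which is isometric to $g$. Define $S_z(t)$ by
$$\operatorname{Area}_{g(0)}\{\zeta:\ |\zeta-z|^2<e^{S_z(t)}\}=4\pi t,\qquad\text{and put } S=S_0.\tag{$*3$}$$

**Main Theorem (Ricci flow).** *Let $g(0)=v|dz|^2$ be any smooth metric of infinite area, complete or not.*

1. *The flow approaches the cigar up to scale if and only if*
$$\lim_{r\to\infty}\frac{\operatorname{Area}_{g(0)}\{|z|<2r\}}{\operatorname{Area}_{g(0)}\{|z|<r\}}=1.\tag{$*4$}$$
*In that case the normalization of $R(0,t)g(t)$ at the origin converges to $\Sigma_1$.*

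2. *Let $0\le\kappa\le\infty$. Then $R(0,t)\to\kappa$ if and only if*
$$\lim_{t\to\infty}\frac{S(t+a\sqrt t)-S(t)}{a\sqrt t}=\kappa\quad\text{for every }a>0.\tag{$*5$}$$
*For $0<\kappa<\infty$, the flow approaches $\Sigma_\kappa$ if and only if $(*5)$ holds, and then $\hat g_0(t)\to\Sigma_\kappa$.*

3. *Put $\Theta(t)=\sup_z\big(S_z(t+\sqrt t)-S_z(t)\big)/\sqrt t$. Then $\sup|R(\cdot,t)|$ is bounded as $t\to\infty$ if and only if $\Theta(t)$ is. In that case the flow has weak modified convergence through normalizations $\hat g_{p(t)}(t)$, and every limit is isometric to some $\Sigma_\kappa$. Moreover, $\sup|R(\cdot,t)|\to0$ if and only if $\Theta(t)\to0$, and then $\hat g_{p(t)}(t)\to\Sigma_0$.*

The proof also shows that no complete flow on another Riemann surface approaches a cigar at time infinity along a continuous path of base points. So parts 1 and 2 answer the Question for the cigar in dimension two.

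**Corollary (Ricci flow, $R\ge0$).** *Let $g(0)$ be complete with $R\ge0$, not necessarily bounded.*

1. *If $C_\infty<\infty$, then $\hat g_0(t)$ converges to the cigar of circumference exactly $C_\infty$.*
2. *If $C_\infty=\infty$, then $\sup R(\cdot,t)\to0$ and $\hat g_0(t)\to\Sigma_0$.*
3. *The flow approaches the cigar up to scale if and only if $A=0$. In that case $R(0,t)\sim16\pi^2/\Pi(t)^2$, where $\Pi(t)$ is the $g(0)$-length of the circle $|z|=r$ enclosing $g(0)$-area $4\pi t$.*

The proof consists of six lemmas, all for the flow in the Main Theorem. Constants $c,C>0$ are universal unless stated otherwise, and $B_t$ denotes a geodesic ball of $g(t)$.

Given a centre $z$, write $\zeta-z=e^{(s+i\theta)/2}$ with $\theta\in\mathbb R/4\pi\mathbb Z$. Then $g=w(ds^2+d\theta^2)$ with $w=e^sv/4$. A bar denotes the mean over $\theta$, and $f=\overline{\log w}$. Let $4\pi x(s,t)$ be the $g(t)$-area of $D_s=\{|\zeta-z|^2<e^s\}$, and put $y=x+t$. Then $S_z$ is the inverse function of $y(\cdot,0)$, and
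$$\int_{D_s}R\,dA=4\pi(1-f_s),\qquad y_s=\bar w,\qquad y_t=f_s.\tag{$*6$}$$

**Lemma 1 (Transport of area).** *Let $0\le t_1<t_2$, $h=t_2-t_1$ and $\ell>0$.*

(a) $y(s+\ell,t_2)\ge y(s,t_1)-2h/\ell$.

(b) $y(s-\ell,t_2)\le\max\{y(s,t_1),t_2\}+2h/\ell$.

(c) *If $y(s+\ell,t_1)\le t_2-4h/\ell$, then $v(\zeta,t_2)\le Ct_2e^{-s}$ for $4|\zeta-z|^2\le e^s$.*

The next lemma is a scale-invariant variant of the Harnack estimate of Hamilton and Yau [HY]. Its proof follows their choice of correction terms.

**Lemma 2 (Harnack inequality).** *The function $Y=R+2/t\ge1/t$ satisfies*
$$\partial_tY^{-1/2}\le Ct^{-1/2}.\tag{$*7$}$$
*If $t_1<t_2\le2t_1$ and $d$ is the $g(t_1)$-distance from $z_1$ to $z_2$, then*
$$Y(z_2,t_2)^{-1/2}\le \exp\Big(\frac{d^2}{2(t_2-t_1)}\Big)\Big(Y(z_1,t_1)^{-1/2}+C\,\frac{t_2-t_1}{\sqrt{t_1}}\Big).\tag{$*8$}$$

**Lemma 3 (Local geometry).** *Suppose $1/b\le Y(z,\cdot)\le b$ on $[t-1,t+1]$, and $t$ is large in terms of $b$. Then at time $t$, with constants depending only on $b$:*

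(a) *$c\le R\le C$ on $B_t(z,2)$;*

(b) *the bounded components of $\mathbb C\setminus\overline{B_t(z,1)}$ lie in $B_t(z,C)$;*

(c) *the injectivity radius at $z$ is at least $c$.*

Let $\Lambda(z,t)>1$ be the unique root of $S_z(t+t/\Lambda)-S_z(t-t/\Lambda)=\Lambda$. Thus, for $L>1$,
$$\Lambda(z,t)\ge L\iff S_z(t+t/L)-S_z(t-t/L)\ge L.\tag{$*9$}$$
Both $\Lambda$ and $tR$ are invariant under parabolic rescaling.

**Lemma 4 (Curvature from initial area).** *For all $z$ and $t>0$:*

(a) $tR(z,t)\le C\Lambda(z,t)^2$;

(b) *if $C\le L\le\Lambda(z,t)$, then $tR(z,t+50t/L)\ge cL^2$.*

**Lemma 5 (Formation of the cigar).** *If $tR(0,t)\to\infty$, then, with $\rho(t)=(Rv)^{-1/2}(0,t)$,*
$$v(\rho(t)z,t)/v(0,t)\to(1+|z|^2/4)^{-1}.\tag{$*10$}$$
*Conversely, if $k(t)\phi_t^*g(t)\to\Sigma_1$ for a continuous family $\phi_t$, then $R(0,t)\sim k(t)$ and $tk(t)\to\infty$.*

**Lemma 6 (Size of the cigar).** *Let $k(t)>0$ satisfy $tk(t)\to\infty$, and put $\delta=\sqrt{t/k(t)}$. As $t\to\infty$, the following are equivalent:*

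(i) *$R(0,t+a\delta)/k(t)\to1$ locally uniformly in $a\in\mathbb R$;*

(ii) *$\big(S(t+a\delta)-S(t)\big)/\big(k(t)\delta\big)\to a$ for every $a\in\mathbb R$.*

The window $\sqrt t$ in $(*5)$ matters even under Wu's hypotheses.

**Example.** Let $0<\beta\le1$, and let $g(0)$ be radial with $w=2+\sin s^\beta$ for $s\ge1$. It is complete, $R$ and $|\nabla\log v|_g$ are bounded, and $y(s,0)=2s+O(s^{1-\beta})$. So $(*4)$ holds for every $\beta$.

If $\beta>1/2$, then $(*5)$ holds with $\kappa=1/2$, and the flow approaches $\Sigma_{1/2}$. If $\beta\le1/2$ and $a$ is small, the quotient in $(*5)$ is near $1$ and near $1/3$ at arbitrarily large times. The flow then approaches no fixed cigar, although $0<C_\infty<\infty$ and, for $\beta<1/2$, the curvature is integrable.

We next translate to equation $(*1)$. The bound $|\nabla\log v|_g\le C_0$ says that $v^{-1/2}$ is Lipschitz with constant $C_0/2$. The disc about $z$ of radius $v(z)^{-1/2}/C_0$ then has area at most $4\pi C_0^{-2}$, and $w\ge(3C_0)^{-2}$ outside it. Hence $S_z'\le9C_0^2$ for $t\ge C_0^{-2}$. So this bound alone gives weak modified convergence, by part 3.

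No regularity of the data is needed. A nonatomic Radon measure $\mu$ of infinite mass is the weak initial value of a unique solution of $(*1)$ that is complete for $t>0$ [TY2, TY3].

**Main Theorem\* [PME $(m=0)$].** *The Main Theorem holds for this solution, with $\mu$ as the initial area and $S_z(t)=\sup\{s:\mu(D_s)\le4\pi t\}$. In particular, for $0<\kappa<\infty$,*
$$\frac{v\big(z/\sqrt{v(0,t)},\,t\big)}{v(0,t)}\longrightarrow\frac1{1+\kappa|z|^2/4}$$
*if and only if $(*5)$ holds.*

We note the limits of these results. For $\kappa=0$, part 2 concerns curvature only: except when $R\ge0$, we do not decide whether the injectivity radius at a fixed point becomes large. The points $p(t)$ in part 3 need not depend continuously on $t$. Expanding solitons are not considered.

Besides standard comparison geometry, Shi's derivative estimates and Hamilton's compactness theorem, the proofs use the following results.

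- **(K1)** The instantaneously complete flow lies above every conformal flow with smaller or equal initial data [GT, T]. It is determined by the weak limit of its area measures at $t=0$ [TY3].
- **(K2)** A complete flow on a surface has $R\ge-1/t$, so $g(t)/t$ is nonincreasing, and it preserves $R\ge0$ [Ch]. If initially $|K|\le r^{-2}$ on a ball of radius $r$ and area at least $\alpha r^2$, then $|K|\le2r^{-2}$ at its centre for $t\le c(\alpha)r^2$ [Ch, Proposition 3.9].
- **(K3)** A solution of $(*1)$ on a Euclidean disc of radius $2r$ satisfies $v\le Ct/r^2$ on the concentric disc of radius $r$ whenever $2\pi t$ is at least the initial area of the larger disc ([TY1]; stated in this form in [TY2, §2]).
- **(K4)** A complete, nonflat ancient flow of bounded curvature on a noncompact surface is a cigar, $|dz|^2/(e^{\kappa t}+\kappa|z|^2/4)$ [DS1, Chu].
- **(K5)** Two complete flows of bounded curvature that agree at one time agree at earlier times [Ko].

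**Proof of Lemma 1.** We first show that a complete metric of infinite area with $R\ge-\varepsilon$, $\varepsilon\ge0$, satisfies
$$-f_s\le\frac{\bar w}a+\frac{\varepsilon a}2\quad(a>0),\qquad f_s\le\frac{\bar w}a+\frac{\varepsilon a}2\quad(0<a\le x).\tag{$*11$}$$
Let $\Omega$ be the inside or the outside of $\partial D_s$. The total geodesic curvature of $\partial\Omega$ is $\gamma=2\pi f_s$ or $\gamma=-2\pi f_s$, respectively. Let $\mathcal A(r)$ be the area of the collar of width $r$ in $\Omega$. Until the collar fills $\Omega$, its Euler characteristic $\chi$ is nonpositive. The Fiala–Hartman inequality [Har; SST, Chapter 4] gives, in the sense of measures,
$$\mathcal A''\le2\pi\chi-\int_{\rm collar}K\,dA-\gamma\le\tfrac12\varepsilon\mathcal A-\gamma .$$
Multiply by $\mathcal A'\ge0$ and integrate. Since $\mathcal A'(0)$ is the length of $\partial D_s$, which is at most $4\pi\sqrt{\bar w}$, we get
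$$0\le16\pi^2\bar w-2\gamma\mathcal A+\tfrac12\varepsilon\mathcal A^2.$$
Taking $\mathcal A=4\pi a$ proves $(*11)$.

Now take $\varepsilon=1/(t-t_1)$ and $a(t)=2\sqrt{h(t-t_1)}/\ell$. Then $a'=\varepsilon a/2$, $a(t_2)=2h/\ell$ and $\int_{t_1}^{t_2}dt/a=\ell$. By $(*6)$ and $(*11)$, $y+a$ is nondecreasing along $\dot s=1/a$. This is (a). Along $\dot s=-1/a$, the function $y-a$ is nonincreasing wherever $x\ge a$, in particular wherever $y-a\ge t_2$. This gives (b).

For (c), put $t'=y(s+\ell,t_1)\in(t_1,t_2)$. By (b), $2x(s,t')\le4h/\ell\le t_2-t'$. Apply (K3) starting at time $t'$. ∎

**Proof of Lemma 2.** Assume first that the flow is complete, with curvature and its derivatives bounded on compact intervals of positive time. Rescale and shift time so that it starts at $t=-1$ and the estimate is sought at $t=1$. On $0<t\le1$ we have $Q=1+tR\ge\frac12$ and $Q_t=\Delta Q+RQ$. Put
$$u=\log Q,\qquad X=|\nabla u|^2,\qquad H=u_t-X=\Delta u+R,\qquad Z=X+R.$$
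Let $E=H^2+2|\nabla^2u-\frac12(\Delta u)g|^2$ and $\square=\partial_t-\Delta-2\nabla u\cdot\nabla$. We have $\nabla R=(R+1/t)\nabla u$ and $\Delta R=(R+1/t)(\Delta u+X)$. These and Bochner's formula give
$$\square H=E+\frac{H-Z}t,\qquad\square Z=-E+2HR,\qquad\square u=2R-Z.$$

Set $G=\sqrt{tZ+3}>1$, $q=-tH$ and $F=-q+2G+u+6$. Since the square root is concave and $t^2E\ge q^2$,
$$t\,\square F\ge\Big(1-\frac1G\Big)q^2-2q+2tR\Big(1-\frac qG\Big)-2tZ+\frac{tZ}G .$$
Where $F\le0$ we have $q\ge2G+5$, so we may replace $R$ by the larger quantity $Z$. Using $tZ=G^2-3$,
$$t\,\square F\ge q\Big[\Big(1-\frac1G\Big)q-2-2G+\frac6G\Big]+\frac{tZ}G\ge q-\frac12>0 .$$
The functions $F$ and $|\nabla u|$ are bounded, and $F>0$ near $t=0$. The maximum principle gives $F\ge0$.

At $t=1$ this yields $R_t/(1+R)\ge\frac12X-C\sqrt{1+R}$. In the original time variable,
$$\partial_t\log Y\ge\tfrac12|\nabla\log Y|^2-C\sqrt{Y/t}.$$

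To remove the assumption, let $P_n|dz|^2$ be the Poincaré metric of $\{|z|<n\}$. Let $v_n$ be the complete flow on this disc starting from $v(\cdot,0)+P_n$. By (K1), $(1+2t)P_n\le v_n\le(C_n+2t)P_n$, so interior parabolic estimates give the assumed bounds. Also by (K1), $v_n$ decreases to a solution that lies above $v$ and has the same initial data, hence equals $v$. The convergence is locally smooth, so the inequality holds for $v$.

It implies $(*7)$. Along a path $\gamma(t)$ it gives
$$\frac d{dt}Y^{-1/2}\le\frac14|\dot\gamma|^2Y^{-1/2}+Ct^{-1/2}.$$
Integrate along a $g(t_1)$-geodesic, using $g(t)\le2g(t_1)$, to obtain $(*8)$. ∎

**Proof of Lemma 3.** Apply $(*8)$ with $(z_2,t_2)=(z,t'+1)$. For each $N$, once $t$ is large, it gives
$$Y\le4be^{N^2}\quad\text{on }B_{t'}(z,N),\qquad t-1\le t'\le t.$$
Consequently a path from $z$ of $g(t)$-length at most $2$ has $g(t-c)$-length at most $3$. Now $(*8)$ with $(z_1,t_1)=(z,t-c)$ bounds $Y$ below on $B_t(z,2)$. Since $Y-R=2/t$ is small, (a) follows.

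Suppose a point of a bounded component is at distance more than $N+2$ from $z$. A minimizing ray from this point meets $\overline{B_t(z,1)}$ after length more than $N+1$. There it contains a segment of length $2$ on which $R\ge c$. In the second variation formula, use the function equal to $1$ on that segment and falling linearly to $0$ over length $N$ on each side. We get $0\le2/N-c+N/t$. This is false for $N=4/c$ and large $t$, proving (b).

If the injectivity radius at $z$ is small, there is a simple geodesic loop at $z$ of length less than $1$. By (b) it bounds a disc in $B_t(z,C)$, and by Gauss–Bonnet this disc has $\int K\,dA\ge\pi$. The upper curvature bound then bounds the area of $B_t(z,C)$ below. The Cheeger–Gromov–Taylor estimate gives (c). ∎

**Proof of Lemma 4.** (a) Fix $(z,t^*)$ and put $L_0^2=t^*Y(z,t^*)$. We may assume that $L_0$ is large.

Write $\delta(t)=\sqrt{t/Y(z,t)}\le t$. Start at $t^*$, and move from $t$ to any $t'\in[t,t+\delta(t)]$ with $Y(z,t')>16Y(z,t)$. Each move at least halves $\delta$, so the process stops at some $T\in[t^*,t^*+2t^*/L_0]$. Rescale so that $Y(z,T)=1$. Then $T=L^2$ with $L\ge L_0$, and by $(*7)$,
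$$c\le Y(z,\cdot)\le16\quad\text{on }[T,T+L].$$

Lemma 3 applies on $[T+1,T+L-1]$. Paths from $z$ of length at most $1$ thus shrink at a definite exponential rate. So $\overline{B_t(z,1)}\subset B_{t+h}(z,\frac12)$ for a universal $h$. Put $t_i=T+1+ih$ for $0\le i\le n$, where $n\ge cL$ and $t_n\le T+L-1$.

Let $\chi_i$ be the piecewise linear function of $g(t_i)$-distance that is $1$ on $B_{t_i}(z,\frac12)$ and $0$ outside $B_{t_i}(z,1)$. By Bishop's inequality its Dirichlet integral, a conformal invariant, is at most $C$. The gradients have disjoint supports. Hence $\frac1n\sum_{i=1}^n\chi_i$ has Dirichlet integral at most $C/n$. It equals $1$ on $\overline{B_{t_0}(z,1)}$ and $0$ outside $B_{t_n}(z,1)$.

Let $e^{s_1/2}$ be the largest Euclidean distance from $z$ to a point of $\overline{B_{t_0}(z,1)}$. Let $e^{s_2/2}$ be the Euclidean distance from $z$ to the unbounded component of $\mathbb C\setminus\overline{B_{t_n}(z,1)}$. By Teichmüller's modulus theorem [A, Chapter 4], the Dirichlet integral is at least
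$$2\pi\big/\log\big(16(1+e^{(s_2-s_1)/2})\big).$$
Therefore $\ell=(s_2-s_1)/4\ge cL$.

By Lemma 3(b) and Bishop's inequality, $x(s_2,t_n)\le C$. Lemma 1(a) then gives $y(s_2-\ell,0)\le T+CL$.

The Euclidean segment from $z$ to the farthest point of $\overline{B_{t_0}(z,1)}$ has $g(t_0)$-length at least $1$. So $v(\cdot,t_0)\ge e^{-s_1}$ somewhere on it. The conclusion of Lemma 1(c) thus fails at time $t_0$ for $s=s_1+\ell$, and so $y(s_1+2\ell,0)\ge T-CL$.

Together these give
$$S_z(T+CL)-S_z(T-CL)\ge\ell\ge cL_0.$$
In the original scale this time interval lies within $Ct^*/L_0$ of $t^*$. By $(*9)$, $\Lambda(z,t^*)\ge cL_0$.

(b) Rescale so that $t=T=L^2$. With $s_1=S_z(T-L)$, we have $y(s_1,0)=T-L$ and $y(s_1+L,0)\le T+L$. Put $\ell=L/4$, $t_1=T-10L$ and $t_2=T+40L$.

Lemma 1(a) on $[0,t_1]$ gives $x(s_1+\ell,t_1)\ge L$. So $v(\zeta,t_1)\ge e^{-s_1-\ell}$ at some $\zeta\in D_{s_1+\ell}$. Lemma 1(c) on $[0,t_2]$ gives $v(\cdot,t_2)\le CL^2e^{-s_1-3\ell}$ on $D_{s_1+\ell}$. For large $L$, the $g(t_2)$-distance from $z$ to $\zeta$ is therefore at most $1$, and
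$$\int_{t_1}^{t_2}R(\zeta,t)\,dt=\log\frac{v(\zeta,t_1)}{v(\zeta,t_2)}\ge\frac L4 .$$
Hence $R(\zeta,t')\ge1/200$ for some $t'\in[t_1,t_2]$. Then $Y(\zeta,t_2)\ge c$ by $(*7)$, and $Y(z,T+50L)\ge c$ by $(*8)$. Since $Y-R\le2/L^2$, this proves (b). ∎

**Proof of Lemma 5.** We begin with a remark on coordinates. If $(\mathbb C,g_j,p_j)$ converges smoothly in the pointed sense to $(\mathbb C,\Sigma_\kappa,0)$, then the normalizations of $g_j$ at $p_j$ converge to $\Sigma_\kappa$. Indeed, the comparison maps may be taken orientation preserving, and their Beltrami coefficients tend smoothly to zero. They can therefore be corrected to univalent maps $\psi_j$, on discs exhausting $\mathbb C$, with $\psi_j(0)=p_j$. By Koebe's distortion theorem, $(\psi_j-p_j)/\psi_j'(0)$ tends to the identity.

Suppose $tR(0,t)\to\infty$, and put $\lambda(t)=1/Y(0,t)$. Then $\lambda=o(t)$, and $(*7)$ gives $\lambda'\le o(1)$. For $t_j\to\infty$ consider the rescaled flows
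$$g_j(\tau)=\lambda(t_j)^{-1}g\big(t_j+\lambda(t_j)\tau\big),$$
and denote the corresponding functions by $\lambda_j(\tau)$.

*Step 1. If $\lambda_j'\ge-1$ on $[-N_j,0]$ with $N_j\to\infty$, then $g_j$, based at the origin, converges on $(-\infty,0]$ to the flow of $\Sigma_1$, based at its tip.*

For $\tau\le0$ we have $1-o(1)\le\lambda_j\le1+|\tau|$. Let $\tau_0\le\frac12$ be a small universal constant, chosen below. By $(*8)$ and $(*7)$, the curvature is bounded on $B_{-\tau_0}(0,N)\times[-N,-\tau_0]$ for each $N$. Lemma 3(c), after scaling, bounds the injectivity radius at time $-\tau_0$. A subsequence thus converges to a noncompact flow on $(-\infty,-\tau_0]$ with $R\ge0$. It is complete at the final time, hence at all times. It satisfies $(*7)$ and $(*8)$ with $Y=R$ and $C=0$.

We claim that its curvature is bounded for $\tau\le-2\tau_0$. If $R(\zeta,-2\tau_0)\ge1$, then by $(*8)$ the set $B_{-2\tau_0}(\zeta,1)$ loses a fixed fraction of its area by time $-\tau_0$. On a complete noncompact surface with $R\ge0$, the areas of unit balls have a positive lower bound [CK]. The total loss of area is at most $4\pi\tau_0$ by Cohn-Vossen's inequality. So only finitely many such balls can be disjoint, and these points $\zeta$ form a bounded set. Since $R$ is nondecreasing in time, the claim follows.

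By (K4) the limit is a cigar for $\tau\le-2\tau_0$, with $1/R=1/\kappa+|z|^2e^{-\kappa\tau}/4$. The bounds $1\le1/R\le1+|\tau|$ at the base point force that point to be the tip, and $\frac12\le\kappa\le1$.

These cigars have uniformly bounded geometry. If $\tau_0$ is small enough, (K2) therefore gives a universal curvature bound on $B_{-2\tau_0}(0,N)\times[-2\tau_0,0]$, for every $N$ and large $j$. The limit extends to $\tau=0$ as a complete flow of bounded curvature. It is a cigar by (K4), and $\kappa=1$ because $\lambda_j(0)=1$.

*Step 2. We have $\lambda'\ge-1$ for all large $t$.*

In Step 1, $\lambda'(t_j)\to0$. Hence there is $N$ such that, for large $t$,
$$\lambda'\ge-1\ \text{ on }[t-N\lambda(t),t]\quad\Longrightarrow\quad\lambda'(t)>-\tfrac12 .$$
The function $t-N\lambda(t)$ is eventually increasing. So once the hypothesis holds at one large time, $\lambda'$ can never again reach $-1$.

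To find such a time, let $t_j$ minimize $\lambda(t)+t/j$ on $[j,\infty)$. Then $\lambda_j\to1$ locally uniformly on $[0,\infty)$. Lemma 3(a) and Shi's estimates bound $\lambda_j''$ on $[2,N+4]$, so $\lambda_j'\to0$ there. The hypothesis thus holds at $\tau=N+3$ for large $j$.

Since $\lambda=o(t)$, Step 1 now applies to every sequence $t_j\to\infty$. With the opening remark this proves $(*10)$.

*Step 3. The converse.* By the opening remark, the normalization of $k(t)g(t)$ at $\phi_t(0)$ tends to $\Sigma_1$. So $v(\cdot,t)$ has a unique critical point $z_t$ within a fixed normalized distance of $\phi_t(0)$, and it is nondegenerate. As $\phi_t(0)$ is continuous, the implicit function theorem makes $z_t$ smooth in $t$.

Put $\varrho=(Rv)^{-1/2}(z_t,t)$. At $z_t$, with $D$ denoting Euclidean derivatives,
$$R\sim k,\qquad R_t=\Delta R+R^2=o(k^2),\qquad|DR|=o(k/\varrho),\qquad \varrho^2D^2\log v\to-\tfrac12I.$$
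Differentiating $D\log v(z_t,t)=0$ gives $|\dot z_t|=o(k\varrho)$. It follows that $\frac d{dt}R(z_t,t)^{-1}\to0$, so $tk\to\infty$. It also follows that $\dot\varrho\sim\frac12k\varrho$. Hence $\varrho\to\infty$ and $|z_t|=o(\varrho)$, which gives $R(0,t)\sim k$. ∎

On another Riemann surface, Step 3 can be carried out in the universal cover. For a flow existing for all time, this cover is a domain in $\mathbb C$. The discs $|z-z_t|<\varrho$ exhaust $\mathbb C$ and project injectively, so the surface is $\mathbb C$. This justifies the remark after the Main Theorem.

**Proof of Lemma 6.** Condition (ii) implies $\Lambda(0,t)\to\infty$. So, by Lemma 4(b), either condition implies $tR(0,t)\to\infty$, and $(*10)$ holds.

Take any sequence of times tending to infinity; it suffices to prove the desired conclusion along a subsequence. Rescale the $j$th flow by the value of $k$ at the $j$th time. That time becomes $T=L^2\to\infty$, and $\delta$ becomes $L$. Use the centre $z=0$, and for real numbers $s_j$ put
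$$\eta_j(\sigma,\tau)=\frac{y(s_j+L\sigma,\,T\tau)-T}L .$$
Condition (ii) along the sequence says that $\eta_j(\sigma,0)\to\sigma$ for all $\sigma$, for some choice of $s_j$. Steps 1 and 2 assume only that
$$\limsup_j|\eta_j(\sigma,0)-\sigma|\le6\quad\text{for all }\sigma.\tag{$*12$}$$

*Step 1. A one-dimensional limit.* The description of the region behind a cigar by the one-dimensional equation is familiar from the finite-area problem [DP, DS2].

By $(*6)$, $\partial_\sigma\eta_j=\bar w$ and $\partial_\tau\eta_j=f_\sigma$. For $\tau_1<\tau_2$ and $\ell>0$, Lemma 1 gives
$$\eta_j(\sigma-\ell,\tau_1)-\frac{2(\tau_2-\tau_1)}\ell\le\eta_j(\sigma,\tau_2)\le\max\{\eta_j(\sigma+\ell,\tau_1),L(\tau_2-1)\}+\frac{2(\tau_2-\tau_1)}\ell.\tag{$*13$}$$
Fix $\tau_0>0$. The following estimates hold on each compact subset of $\mathbb R\times[\tau_0,1)$ for large $j$, with constants depending only on $\tau_0$.

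By $(*12)$ and $(*13)$, $|\eta_j-\sigma|\le C$, and so $x\ge L$. Then $(*11)$ with $a=L$ gives $|f_s|\le(\bar w+C)/L$. Every unit $\sigma$-interval contains a point where $\bar w\le C$. An annulus between two such circles, a bounded $\sigma$-distance apart, has $\int R\,dA=O(1/L)$ by $(*6)$. Its area is $O(L)$, and $R\ge-C/L^2$. Hence on unit $\sigma$-intervals
$$\int|R|\,dA\le C/L,\qquad|f_\sigma|\le C,\qquad f\le C.$$

We claim that $\bar w-e^f\to0$ uniformly. Translate the circle under consideration to $s=0$, and let $\nu=R\,dA$ on $|s|\le L$. The kernel
$$\Gamma(s,\theta)=-\frac1{2\pi}\log\big|1-e^{(-|s|+i\theta)/2}\big|$$
is the Green function of the cylinder minus its circular mean. Therefore $\log w=f+\Gamma*\nu+h$, where $h$ is harmonic with zero circular means. The means of $e^{|\Gamma|}$ are bounded, so Jensen's inequality gives
$$\overline{e^{|\Gamma*\nu|}}\le C^{\|\nu\|}\qquad\text{when }\|\nu\|\le1.\tag{$*14$}$$

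Choose $s\in[L/2,L]$ with $\bar w(\pm s)\le C$. On these two circles Jensen's inequality gives $\overline{|\log w-f|}\le2\log(2\bar we^{-f})$. Hence $\overline{|h|}(\pm s)\le C-2f(0)$. Expanding $h$ in a Fourier series,
$$\max_\theta|h(0,\theta)|\le Ce^{-L/4}\big(C-2f(0)\big).$$
Thus, at $s=0$,
$$e^f\le\bar w\le C^{C/L}\exp\big(f+Ce^{-L/4}(C-2f)\big).$$
Since $f\le C$, the claim follows.

The mean of $\bar w$ over $\sigma$-intervals of a suitable fixed length is at least $\frac12$. With $|f_\sigma|\le C$, this gives $|f|\le C$. So $\eta_j$ is uniformly Lipschitz, and a subsequence converges locally uniformly on $\mathbb R\times(0,1)$ to a function $\eta$. The functions $e^f=\partial_\sigma\eta_j+o(1)$ are uniformly Lipschitz in $\sigma$, so they converge locally uniformly to $U=\eta_\sigma$. In the limit,
$$\eta_\tau=(\log U)_\sigma=\eta_{\sigma\sigma}/U,\qquad1/C\le U\le C\quad\text{on }\mathbb R\times[\tau_0,1).$$
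By interpolation $U$ is Hölder continuous. Schauder estimates then bound all its derivatives, and $\eta$ extends smoothly to $\tau=1$.

Hence $U(d\sigma^2+d\theta^2)$ is a complete Ricci flow on $\mathbb R^2$ for $0<\tau\le1$, with bounded curvature for $\tau\ge\tau_0$. Let $a\mapsto\sigma(a)$ be the inverse function of $\eta(\cdot,1)$.

*Step 2. For every real $a$,*
$$-\log v(0,T+aL)=s_j+L\sigma(a)+o(L).\tag{$*15$}$$

Let $\sigma<\sigma+\ell<\sigma(a)$. Choose $\tau_1<1$ with $\eta(\sigma+\ell,\tau_1)<a-4(1-\tau_1)/\ell$. Lemma 1(c) on $[T\tau_1,T+aL]$ gives $v(0,T+aL)\le CTe^{-s_j-L\sigma}$.

Now let $\sigma>\sigma(a)$ and $s=s_j+L\sigma$. In the same way, Lemma 1(a) gives $x(s,T+aL)\ge1$ for large $j$. By $(*12)$, $\Lambda(0,T+aL)=O(L)$, so $R(0,T+aL)\le C_a$ by Lemma 4(a). At this time $(*10)$ gives $v\le2v(0)$ on $|z|\le\rho$. If $e^s\le\rho^2$, comparing areas gives $v(0)\ge e^{-s}$. Otherwise $v(0)=1/(R\rho^2)\ge e^{-s}/C_a$. This proves $(*15)$.

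*Step 3. (ii) implies (i).* Here $\eta_j(\sigma,0)\to\sigma$, so $(*13)$ gives $|\eta-\sigma|\le\ell+2\tau/\ell$ for all $\ell>0$. Thus $U\to1$ weakly as $\tau\to0$. By (K1), $U\equiv1$, and hence $\eta\equiv\sigma$.

Since $\partial_t\log v=-R$, $(*15)$ says that the mean of $Y(0,T+aL)$ over any $a$-interval tends to $1$. By $(*7)$, $Y(0,T+aL)^{-1/2}-Ca$ is nonincreasing in $a$. Comparison with short intervals on either side of a given $a$ shows that $Y$, and hence $R$, tends to $1$ locally uniformly.

*Step 4. (i) implies (ii).* Take $s_j=-\log v(0,T)$. By (i), both $-\log v(0,T+aL)$ and $\log\rho^2(T+aL)$ equal $s_j+aL+o(L)$. By $(*10)$, the disc $|z|<\rho$ has bounded area at that time. Lemma 1(a) with $\ell=L$ then gives $\eta_j(a-2,0)\le a+2+o(1)$.

The conclusion of Lemma 1(c) fails for $s=s_j+(a+1)L$ and $t_2=T+aL$. With $t_1=0$ and $\ell=L$, this gives $\eta_j(a+2,0)\ge a-4-o(1)$.

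So $(*12)$ holds, and $(*15)$ shows that $\sigma(a)=a$. Thus $U(\cdot,1)\equiv1$. By (K5), $U\equiv1$, and hence $\eta\equiv\sigma$. Use $(*13)$ with $\tau_1=0$, and let $j\to\infty$, then $\tau_2\to0$, then $\ell\to0$. We obtain $\eta_j(\sigma,0)\to\sigma$. ∎

**Proof of the Main Theorem.** *Part 1.* By Lemma 5, the flow approaches the cigar up to scale exactly when $tR(0,t)\to\infty$, and then $(*10)$ holds. By Lemma 4, this happens exactly when $\Lambda(0,t)\to\infty$. By $(*9)$, that means $S((1+\varepsilon)t)-S(t)\to\infty$ for every $\varepsilon>0$, which is $(*4)$.

*Part 2.* Since $S$ is monotone, $(*5)$ with $0<\kappa<\infty$ for all $a>0$ implies the same for $a<0$. So Lemma 6 with $k\equiv\kappa$ shows that $(*5)$ is equivalent to $R(0,t)\to\kappa$. The statements about $\Sigma_\kappa$ follow from Lemma 5.

By Lemma 4, $R(0,t)$ tends to $0$ or $\infty$ exactly when $\Lambda(0,t)/\sqrt t$ does. By $(*9)$, for fixed $N>0$ and large $t$,
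$$\Lambda(z,t)\ge N\sqrt t\iff S_z(t+\sqrt t/N)-S_z(t-\sqrt t/N)\ge N\sqrt t .$$
An interval near $t$ of length $a\sqrt t$ is covered by boundedly many intervals of length $a'\sqrt t$, for any fixed $a,a'>0$. This turns the two conditions on $\Lambda$ into $(*5)$ with $\kappa=0$ and $\kappa=\infty$.

*Part 3.* The last argument is uniform in $z$, and $R\ge-1/t$. This proves both curvature criteria.

Suppose the curvature is bounded for large $t$. Choose $p=p(t)$ with $v\le4v(p)$ on $|z-p|\le t/\sqrt{v(p)}$. To find it, start anywhere and move to an offending point whenever there is one. The radii at least halve at each move, so the points stay in a compact set and the process stops.

The conformal factor $\hat v$ of $\hat g_p$ satisfies $\hat v(0)=1$, and $\hat v\le4$ and $|\overline\Delta\log\hat v|\le C$ on $|z|\le t$. The elliptic Harnack inequality bounds $\hat v$ below locally. As $\partial_t\log v$ is bounded, parabolic regularity gives smooth subsequential limits.

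In particular the injectivity radius at $p$ is bounded below. The pointed flows thus subconverge to a complete, orientable, noncompact eternal flow of bounded curvature. By (K4), it is a cigar, a flat plane or a flat cylinder. The limit of $\hat g_p$ embeds isometrically in it, which gives a conformal embedding of $\mathbb C$. This excludes the cylinder, and in the other cases the embedding is onto.

If $\sup|R|\to0$, then $\log\hat v$ subconverges to a harmonic function that is bounded above and vanishes at $0$. Hence $\hat v\to1$. ∎

**Proof of the Corollary.** Put $\nu=R\,dA$ at $t=0$. We use two classical facts. First, $\nu(\mathbb C)=4\pi(1-A)\le4\pi$ [Har]. Second, $\log v$ is the logarithmic potential of $\nu$ up to a constant [Hu]. Thus $\log w=f+\Gamma*\nu$, and $f_s$ decreases to $A\ge0$. In particular the area is infinite.

We have $\Gamma\ge-e^{-|s|/2}/2\pi$, and $\Gamma\to0$ as $|s|\to\infty$. Split $\nu$ into its part in $D_{s/2}$ and a tail of small mass, and use $(*14)$. As $s\to\infty$,
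$$w\ge(1-o(1))e^f,\qquad\bar w\sim e^f.$$
So $\partial D_s$ has length $\sim4\pi e^{f(s)/2}$, and no curve surrounding $D_s$ is asymptotically shorter. Hence $C_\infty=4\pi\lim e^{f/2}$, and
$$S'(t)=1/\bar w(S(t))\sim16\pi^2/\Pi(t)^2\longrightarrow16\pi^2/C_\infty^2 .$$
Part 2 of the Main Theorem now proves assertion 1.

Let $C_\infty=\infty$. We claim that $\sup_zS_z'(t)\to0$. Otherwise there are discs, with arbitrary centres, whose areas tend to infinity while $\bar w$ stays bounded on their boundaries. Their perimeters are then bounded. By $(*11)$ with $\varepsilon=0$ and $a=x$, their $\nu$-measure tends to $4\pi$, so they meet a fixed compact set. Their boundaries leave every compact set, since otherwise completeness would bound their areas. So they exhaust $\mathbb C$, contradicting $C_\infty=\infty$.

Therefore $\Theta\to0$ and $\sup R\to0$. Unless the flow is flat, $R>0$ for $t>0$, and the Gromoll–Meyer estimate bounds the injectivity radius below by $\pi/\sqrt{\sup K}\to\infty$. The remark opening the proof of Lemma 5 gives $\hat g_0(t)\to\Sigma_0$. This proves assertion 2.

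If $A>0$, then $y(s,0)\sim e^f/A$, so $tS'(t)\to1/A$ and $(*4)$ fails. If $A=0$, put $k(t)=e^{-f(S(t))}\sim S'(t)$. Then
$$0\le(1/k)'=e^ff_s/\bar w\le f_s\to0,$$
so $tk\to\infty$. By $(*11)$, $0\le(\log(1/k))'=f_s/\bar w\le1/t$. Hence $k(t+o(t))\sim k(t)$, and condition (ii) of Lemma 6 holds. So $R(0,t)\sim k(t)$, and Lemma 5 completes assertion 3. ∎

**Proof of the Main Theorem\*.** Apply Lemma 1(a) and (b) with $\ell=1$ and $t_2=1$, and let $t_1\to0$. For every centre,
$$\frac{\mu(D_{s-1})}{4\pi}-3\le x(s,1)\le\frac{\mu(D_{s+2})}{4\pi}+2 .$$
The functions $\tilde S_z$ defined by $(*3)$ from the smooth metric $g(1)$ therefore satisfy
$$S_z(t-3)-2\le\tilde S_z(t)\le S_z(t+3)+2.$$
By monotonicity, none of the conditions in the Main Theorem is affected by such a change. Apply it to $g(1)$. ∎
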